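# Uniform large gap asymptotics for the Painlevé II and Painlevé XXXIV determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Fredholm determinant of the Painlevé XXXIV kernel on $(s,\infty)$ depends on a deformation parameter $t$. Its large gap asymptotics are known for fixed $t$. We find its asymptotics, constant factors included, as $(s,t)$ tends to infinity in any manner. For $s\le 0$ we obtain a complete expansion in powers of $|s+t|^{-3}$ which is uniform in $s$. This proves the transition from the Airy to the Bessel large gap asymptotics predicted by Dai, Xu and Zhang. We deduce the corresponding results for the Painlevé II kernel.

## 1 Introduction

Consider the measure
$$\mathcal Z_n^{-1}|\det M|^{2\alpha}e^{-n\operatorname{Tr}V(M)}dM,\qquad \alpha>-\tfrac12,$$
on $n\times n$ Hermitian matrices. The eigenvalues form a determinantal process, so their limiting gap probabilities are Fredholm determinants.

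At a regular soft edge one finds the Tracy–Widom distribution $F_{\rm TW}(x)=\det(I-K^{\rm Ai})_{L^2(x,\infty)}$, where $K^{\rm Ai}$ is the Airy kernel. By [TW1, DIK1, BBD], as $X\to+\infty$,
$$F_{\rm TW}(-X)=\mathcal F(X)\Big(1+\frac{3}{64X^3}+O(X^{-6})\Big),\qquad \mathcal F(X):=2^{1/24}e^{\zeta'(-1)}X^{-1/8}e^{-X^3/12}.\tag{1.1}$$

At a hard edge one finds $D^J_\nu(y)=\det(I-K^J_\nu)_{L^2(0,y)}$, with the Bessel kernel
$$K_\nu^J(x,x')=\frac14\int_0^1J_\nu(\sqrt{x\xi})J_\nu(\sqrt{x'\xi})\,d\xi,\qquad\nu>-1 .$$
As conjectured in [TW2] and proved in [DKV, Theorem 4],
$$D^J_\nu(y)=\frac{G(1+\nu)}{(2\pi)^{\nu/2}}\,y^{-\nu^2/4}e^{-y/4+\nu\sqrt y}\big(1+O(y^{-1/2})\big),\qquad y\to+\infty,\tag{1.2}$$
where $G$ is the Barnes function.

### Painlevé II and Painlevé XXXIV universality

If the limiting density vanishes quadratically at the origin, the local statistics are given by the Painlevé II ($\mathrm P_2$) kernel [BI, CKV]. If a root singularity of exponent $2\alpha$ and a jump of ratio $\omega$ lie near a soft edge, they are given by the Painlevé XXXIV ($\mathrm P_{34}$) kernel [IKO1, WXZ]. The case $\omega=0$ describes a soft edge meeting a hard edge [CKu]. Both kernels depend on a real parameter $t$.

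Let $D(s,t)$ be the $\mathrm P_{34}$ determinant on $(s,\infty)$. Xu and Dai [XD] expressed it through a coupled $\mathrm P_2$ system. They also proved [XD, Theorem 4] that, for fixed $t$ and $s\to-\infty$,
$$\ln D(s,t)=\ln\mathcal F(|s+t|)+\tfrac23\alpha|s|^{3/2}-2\alpha t|s|^{1/2}-\alpha^2\ln|s+t|-\ln\tau(t)+o(1),\tag{1.3}$$
with $\tau$ as in (2.1) below. From this they derived the fixed-$t$ asymptotics of the $\mathrm P_2$ determinant, which Bothner and Its [BoI] had found for $\alpha=0$.

Dai, Xu and Zhang [DXZ] then studied $\tau(t)$ for large $|t|$. They observed that, for $\omega=0$, the constant in (1.3) formally passes from the Airy constant in (1.1) to the Bessel constant in (1.2) as $t$ goes from $+\infty$ to $-\infty$. They left a rigorous proof of this transition as an open problem. Formula (1.3) cannot give one, since it is not uniform in $t$.

Here we remove the restriction on $t$ altogether. The transition is governed by a Bessel determinant, as one may expect from work on root singularities near a hard edge [FW, ZXZ]. Uniform results of a similar kind are known for Toeplitz determinants [CKr] and for the Painlevé I hierarchy kernels [DLXYZ]. As in the latter paper, we integrate differential identities in two variables and fix the constant by an Airy limit.

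The main point of our proof is to integrate along curves on which the argument of the Bessel determinant is constant. Along these curves no oscillatory terms have to be computed.

### 1.1 Expressions of the kernels

Throughout, $\alpha>-\frac12$ and $\omega\in\mathbb C\setminus(-\infty,0)$ are fixed. Powers take their principal branches, and $\sigma_j$ are the Pauli matrices. We put
$$w(x)=\begin{cases}|x|^{2\alpha},&x<0,\\ \omega x^{2\alpha},&x>0,\end{cases}\qquad N_0(z)=z^{-\sigma_3/4}\,\frac{I+i\sigma_1}{\sqrt2}.$$
All our Riemann–Hilbert (RH) problems are described by a weight and a phase, in the following sense.

**Weight.** Let $\mathcal Y$ be a $2\times2$ matrix function of determinant one, analytic off $\mathbb R$. We say that $\mathcal Y$ has weight $v$ if, near each real point,
$$\mathcal Y(z)=(\text{analytic})\begin{pmatrix}1&\frac1{2\pi i}\int\frac{v(x)\,dx}{x-z}\\0&1\end{pmatrix},$$
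the integral being over a small interval about that point. This prescribes both the jump and the behavior at singular points. It has three immediate consequences:

- The first column $p=(p_1,p_2)^T$ of $\mathcal Y$ is analytic.
- If $\mathcal Y_1$ and $\mathcal Y_2$ have the same weight, then $\mathcal Y_1\mathcal Y_2^{-1}$ is analytic.
- If $g\neq0$ is analytic, and $f$ is conformal and real increasing on $\mathbb R$, then $(\mathcal Y\circ f)\,g^{-\sigma_3}$ has weight $g^2\,(v\circ f)$.

Given lenses about intervals on which $v$ is analytic and nonzero, we set $\mathcal Y^{\rm op}=\mathcal Y\left(\begin{smallmatrix}1&0\\ \mp1/v&1\end{smallmatrix}\right)$ in their upper and lower halves, and $\mathcal Y^{\rm op}=\mathcal Y$ elsewhere. Then $\mathcal Y^{\rm op}$ has the jump $\left(\begin{smallmatrix}0&v\\-1/v&0\end{smallmatrix}\right)$ on the intervals and $\left(\begin{smallmatrix}1&0\\1/v&1\end{smallmatrix}\right)$ on the lens boundaries, all oriented from left to right. Unless stated otherwise, the lens is the sector $|\arg(-z)|<\pi/3$.

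**Phase.** Suppose that $v=|x-z_0|^{2\alpha}$ near $-\infty$. We say that $\mathcal Y$ has phase $\phi$ if, for some constant matrix $C$,
$$\mathcal Y^{\rm op}(z)(z-z_0)^{\alpha\sigma_3}=(C+O(1/z))N_0(z)e^{\phi(z)\sigma_3},\qquad z\to\infty .$$
We have
$$N_0e^{\psi\sigma_3}N_0^{-1}=I\cosh\psi+\begin{pmatrix}0&-iz^{-1/2}\\ iz^{1/2}&0\end{pmatrix}\sinh\psi .\tag{1.4}$$
Hence the condition is unchanged if a convergent series in $z^{-1/2},z^{-3/2},\dots$ is added to $\phi$. By Liouville's theorem, weight and phase determine $\mathcal Y$ up to a constant left factor of determinant one. They therefore determine
$$\mathcal K_{\mathcal Y}(x,x')=\frac{p_2(x)p_1(x')-p_1(x)p_2(x')}{2\pi i(x-x')}.$$

For every real $t$ there is a function $Z=Z_{\alpha,\omega}(z;t)$ with weight $w$ and phase $-\frac23z^{3/2}-tz^{1/2}$ [IKO1, WXZ]. Up to a constant left factor, $Z^{\rm op}z^{\alpha\sigma_3}$ is the function $\Psi$ of [XD]. The $\mathrm P_{34}$ kernel and its determinant are
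$$K^{P34}(x,x';t)=\sqrt{w(x)}\sqrt{w(x')}\,\mathcal K_Z(x,x'),\qquad D(s,t)=D_{\alpha,\omega}(s,t)=\det(I-K^{P34})_{L^2(s,\infty)} .$$

Let $D^{P2}_\alpha(s,t)$ be the determinant of the $\mathrm P_2$ kernel on $(-s,s)$. We only need the factorization [XD, Lemma 1]
$$D^{P2}_\alpha(s,t)=\prod_\pm D_{\frac\alpha2\pm\frac14,\,0}\big(-2^{2/3}s^2,-2^{-1/3}t\big).\tag{1.5}$$

## 2 Statement of results

Let $u=u_{\alpha,\omega}$ be the solution of the $\mathrm P_{34}$ equation
$$u''=4u^2+2tu+\frac{u'^2-4\alpha^2}{2u}$$
associated with $Z$. It is analytic on $\mathbb R$, and $u=\alpha t^{-1/2}-\alpha^2t^{-2}+O(t^{-7/2})$ as $t\to+\infty$ [XD, Proposition 1]. We define $\tau=\tau_{\alpha,\omega}$ on $\mathbb R$ by
$$(\ln\tau)''=-u,\qquad \ln\tau(t)=-\tfrac43\alpha t^{3/2}-\alpha^2\ln t+o(1)\quad(t\to+\infty).\tag{2.1}$$
We also write
$$X=-(s+t),\qquad C_\alpha=\frac{(2\pi)^\alpha}{G(1+2\alpha)} .$$

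### 2.1 Uniform asymptotics for the $\mathrm P_{34}$ determinant

We begin with the case in which the gap contains the singularity.

**Theorem 1.** *There are bounded functions $f_1,f_2,\dots$ on $[0,\infty)$, depending only on $\alpha$, with the following property. For each $n\ge1$, as $X\to+\infty$, uniformly for all $s\le0$,*
$$D(s,t)=\frac{C_\alpha\mathcal F(X)}{\tau(t)}\,X^{2\alpha^2}e^{-\frac43\alpha|s|^{3/2}}\,e^{y/4}D^J_{2\alpha}(y)\,\exp\Big(\sum_{k=1}^{n-1}\frac{f_k(y)}{X^{3k}}+O(X^{-3n})\Big),\tag{2.2}$$
*where $y=X^2|s|$. With $\sigma(y)=\frac y2+2y\frac{d}{dy}\ln D^J_{2\alpha}(y)+2\alpha^2-\frac18$, the first coefficient is*
$$f_1=\tfrac13\big(\sigma^2-\sigma+2y\sigma'\big)-\tfrac23y\big(\sigma+2\alpha^2+\tfrac18\big)+\tfrac43\alpha y^{3/2}.\tag{2.3}$$

Now let $s>0$. If $\omega=0$, then $D=1$. Otherwise write $\omega=e^{-2\pi i\beta}$ with $\mu:=|\operatorname{Re}\beta|<\frac12$. Let $K^I_\nu$ be the kernel $K^J_\nu$ with $J_\nu$ replaced by the modified Bessel function $I_\nu$, and put
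$$D^I_{\nu,\omega}(y)=\det(I+\omega K^I_\nu)_{L^2(0,y)} .$$
This determinant does not vanish, because $K^I_\nu$ is a positive operator.

**Theorem 2.** *Let $\omega\ne0$. As $X\to+\infty$, uniformly for all $s>0$,*
$$D(s,t)=\frac{C_\alpha\mathcal F(X)}{\tau(t)}\,(X+2s)^{\alpha^2-\beta^2}\big(X+\tfrac23s\big)^{\alpha^2+\beta^2}e^{-y/4}D^I_{2\alpha,\omega}(y)\,\big(1+O(\mathcal E)\big),\tag{2.4}$$
*where*
$$y=s\big(X+\tfrac23s\big)^2,\qquad \mathcal E=X^{-3}\big(1+\min(y,X^3)\big)^{\frac12+\mu}=O\big(X^{-\frac32+3\mu}\big).$$

In the remaining directions the determinant reduces to the Tracy–Widom distribution.

**Theorem 3.** *Fix $M$. Uniformly for $s+t\ge-M$,*
$$D(s,t)=F_{\rm TW}(s+t)+O(|t|^{-1/2})$$
*as $t\to+\infty$. If $\omega\neq0$, the same holds as $t\to-\infty$.*

**Remark 1.** For bounded $t$ and $s\to+\infty$ one trivially has $D\to1$. Theorems 1–3 therefore cover every way in which $(s,t)$ can tend to infinity.

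**Remark 2.** Let $s\to-\infty$ in (2.2) with $X$ fixed. Then (1.1), (1.2) and Theorem 3 show that $f_1(y)\to\frac3{64}$ as $y\to\infty$. So the error $O(X^{-3})$ for $n=1$ is sharp for every $\alpha$. We do not claim that the error in Theorem 2 is sharp.

### 2.2 Elementary asymptotics and the transition to the hard edge

**Corollary 1.** *Let $X\to+\infty$ and $X^2|s|\to+\infty$.*

*(i) For $s<0$,*
$$\ln D=\ln\mathcal F(X)+2\alpha X|s|^{1/2}-\tfrac43\alpha|s|^{3/2}-\alpha^2\ln|s|-\ln\tau(t)+O\big(X^{-1}|s|^{-1/2}+X^{-3}\big).$$

*(ii) For $s>0$ and $\omega>0$, we have $\ln D=\ln\mathcal F(X)+\Lambda+o(1)$, where*
$$\Lambda=\frac{\ln\omega}{\pi}\Big(Xs^{1/2}+\tfrac23s^{3/2}-\tfrac23|t|^{3/2}\Big)+\alpha^2\ln\frac{X+2s}{2\sqrt{s|t|}}-\beta^2\ln\frac{(X+2s)\sqrt s}{2|t|^{3/2}} .$$

For fixed $t$, part (i) recovers (1.3). The next result, together with Theorem 3, answers the question of [DXZ].

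**Corollary 2.** *As $t\to-\infty$,*
$$\tau_{\alpha,0}(t)=C_\alpha|t|^{2\alpha^2}\mathcal F(|t|)\big(1+O(|t|^{-3})\big),\tag{2.5}$$
*and, uniformly for all $s\le0$,*
$$D_{\alpha,0}(s,t)=D^J_{2\alpha}(X^2|s|)\Big(\frac X{|t|}\Big)^{2\alpha^2-\frac18}e^{\frac14|t|s^2+\frac16|s|^3-\frac43\alpha|s|^{3/2}}\big(1+O(|t|^{-3})\big).$$

In particular, in the range $|t|^{-2}\ll|s|\ll|t|^{-1/2}$, the determinant $D_{\alpha,0}$ has the Bessel large gap asymptotics (1.2), including the constant.

**Remark 3.** The asymptotics of $\tau_{\alpha,0}$ also appear in [DXZ, Theorem 1.3]. In the arXiv version, the expression for $\ln\tau_{\alpha,0}$ has an extra constant $-\alpha$. Our proof does not use that formula. As a check on (2.5), the Bäcklund transformation gives $\tau_{1/2,0}=2\sqrt\pi\,q_0F_{\rm TW}$, where $q_0\sim\sqrt{|t|/2}$ is the Hastings–McLeod solution. This agrees with $C_{1/2}=\sqrt{2\pi}$.

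### 2.3 Uniform asymptotics for the $\mathrm P_2$ determinant

Let $q_\alpha$ be the Hastings–McLeod solution of $q''=tq+2q^3-\alpha$. Define $\mathcal T_\alpha$ by $(\ln\mathcal T_\alpha)''=-q_\alpha^2$ and $\mathcal T_\alpha(t)\sim t^{\alpha^2}$ as $t\to+\infty$. Thus $\mathcal T_0=F_{\rm TW}$.

**Theorem 4.** *Put $L=s(2s^2+t)$. As $2s^2+t\to+\infty$, uniformly for $s\ge0$,*
$$D^{P2}_\alpha(s,t)=\frac{(2s^2+t)^{\alpha^2}}{\mathcal T_\alpha(t)}\,e^{\frac43s^6+s^4t-\frac83\alpha s^3}D^J_{\alpha-\frac12}(L^2)\,D^J_{\alpha+\frac12}(L^2)\Big(1+O\big((2s^2+t)^{-3}\big)\Big).\tag{2.6}$$
*If $2s^2+t$ stays bounded above and $t\to-\infty$, then*
$$D^{P2}_\alpha(s,t)=F_{\rm TW}\big(-2^{-1/3}(2s^2+t)\big)^2+O(|t|^{-1/2}).$$

**Remark 4.** For $\alpha=0$, the product of Bessel determinants in (2.6) is the determinant of the sine kernel $\frac{\sin(x-x')}{\pi(x-x')}$ on $(-L,L)$. For fixed $t$, (2.6) then gives the formula of [BoI], with its constant $-\frac16\ln2+3\zeta'(-1)$.

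Section 3 derives the differential identities, Section 4 contains the steepest descent analysis, and Section 5 completes the proofs. The standard model problems are recalled in the Appendix.

## 3 Riemann–Hilbert problem and differential identities

### 3.1 The RH problem for the determinant

Let $\mathcal Y$ be $Z_{\alpha,\omega}$, $Z_{\alpha,0}$, or the Bessel model $\mathcal J_{2\alpha}$ of the Appendix, and let $v$ be its weight. Put $v_s=w\mathbf 1_{(-\infty,s)}-v$ and
$$\Delta_{\mathcal Y}(s)=\sum_{k\ge0}\frac1{k!}\int_{\mathbb R^k}\det[\mathcal K_{\mathcal Y}(x_i,x_j)]\prod_jv_s(x_j)\,dx_j .$$
Then $\Delta_{Z_{\alpha,\omega}}(s)=D(s,t)$. For $y\ge0$,
$$\Delta_{\mathcal J_{2\alpha}}(-y)=D^J_{2\alpha}(y),\qquad \Delta_{\mathcal J_{2\alpha}}(y)=D^I_{2\alpha,\omega}(y).\tag{3.1}$$
In this notation the theory of integrable operators reads as follows.

**Lemma 1** ([IIKS, DIZ]). *We have $\Delta_{\mathcal Y}(s)\ne0$ if and only if there is a function $Y=I+O(1/z)$ such that $Y\mathcal Y$ has weight $w\mathbf 1_{(-\infty,s)}$. In that case, with $\tilde p=(I+\mathcal K_{\mathcal Y}v_s)^{-1}p$,*
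$$Y(z)=I+\frac1{2\pi i}\int\frac{\tilde p(x)\,(-p_2(x),\,p_1(x))}{x-z}\,v_s(x)\,dx .\tag{3.2}$$
*The resolvent kernel is $\mathcal K_{Y\mathcal Y}$, so that $\partial_s\ln\Delta_{\mathcal Y}(s)=w(s)\mathcal K_{Y\mathcal Y}(s,s)$ for $s\ne0$.*

By [XD, Theorem 2], $D$ never vanishes, and $D\to1$ as $t\to+\infty$ with $s$ fixed. We may thus define $\Phi(z)=(YZ)(z+s)$. Its weight and phase are
$$w_s(x)=w(x+s)\mathbf 1_{x<0},\qquad \phi(z)=Xz^{1/2}-\tfrac23z^{3/2}.$$
Put
$$\tilde\Phi=\Phi\,(z+s)^{\alpha\sigma_3},\qquad A=\tilde\Phi'\tilde\Phi^{-1},\qquad Q=\tfrac12\operatorname{tr}A^2,\qquad U(s,t)=\ln\big(\tau(t)D(s,t)\big).$$

**Proposition 1** ([XD]). *There are $h_0,h_1$, independent of $z$, such that*
$$Q(z)=z-X+\frac{h_0}z+\frac{h_1}{z+s}+\frac{\alpha^2}{(z+s)^2},\qquad \partial_tU=h_0+h_1.\tag{3.3}$$

Indeed, $A$ is conjugate to the Lax matrix in [XD, Proposition 3]. Taking its determinant gives the first formula, with $h_0+h_1$ equal to the Hamiltonian $H$ of the coupled $\mathrm P_2$ system. The second formula is the $t$-derivative of the Tracy–Widom formula [XD, Theorem 2], since $H-(\ln\tau)'\to0$ as $t\to+\infty$ by [XD, Theorem 1].

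**Proposition 2.** *For $s\neq0$ we have $\partial_sU=h_0$. For all real $s$,*
$$e^{U(s,t)}=\tau_{\alpha,0}(t)\,\Delta_{Z_{\alpha,0}}(s).\tag{3.4}$$

*Proof.* Near $z=0$, up to a piecewise constant right factor,
$$\tilde\Phi=F(z)\begin{pmatrix}1&\frac{c}{2\pi i}\ln z\\0&1\end{pmatrix},\qquad c=w(s)|s|^{-2\alpha}.$$
Here $F$ is analytic, and for real $z$ its first column is $|z+s|^\alpha\tilde p(z+s)$. Hence
$$h_0=\frac c{2\pi i}(F^{-1}F')_{21}(0)=w(s)\mathcal K_{YZ}(s,s).$$
By Lemma 1 this equals $\partial_sU$.

Applying Lemma 1 to $Z_{\alpha,0}$ instead of $Z_{\alpha,\omega}$ produces a function with the same weight and phase. So the two sides of (3.4) have the same logarithmic $s$-derivative.

At $s=0$, the weight of $\Phi$ does not depend on $\omega$. By (3.3), the ratio $\tau_{\alpha,\omega}(t)D_{\alpha,\omega}(0,t)/\tau_{\alpha,0}(t)$ is therefore constant. It tends to $1$ as $t\to+\infty$. ∎

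### 3.2 Two differential identities

As $z\to+\infty$, the function $\hat\Phi=\tilde\Phi e^{-\phi\sigma_3}$ has a complete expansion $C(I+\Phi_1z^{-1}+\cdots)N_0$. By (1.4),
$$\operatorname{tr}(\hat\Phi^{-1}\hat\Phi'\sigma_3)=\frac{a_1}{z^{3/2}}+\frac{a_2}{z^{5/2}}+\cdots,\qquad a_1=-i(\Phi_1)_{12}.$$
Since $A$ is conjugate to $\hat\Phi^{-1}\hat\Phi'+\phi'\sigma_3$, it follows that
$$Q=\phi'^2+\phi'\Big(\frac{a_1}{z^{3/2}}+\frac{a_2}{z^{5/2}}+\cdots\Big)+\frac1{16z^2}+\frac{(\Phi_1)_{11}}{2z^3}+O(z^{-4}).\tag{3.5}$$

**Proposition 3.** *(a) Along a curve $X^2|s|=y$ with $s\le0$ and $X>0$,*
$$\frac{dU}{dX}=-\frac{X^2}4+\frac{2\alpha^2-\frac18}X+\frac{2a_2}X .\tag{3.6}$$
*(b) Along a curve $s(X+\frac23s)^2=y$ with $s>0$ and $X>0$,*
$$\frac{dU}{dX}=-\frac{X^2}4-z_*Q(z_*)+\frac{\alpha^2z_*}{(z_*+s)^2},\tag{3.7}$$
*where $z_*=X/2$ is the zero of $\phi'$.*

*Proof.* Since $t=-X-s$, Propositions 1 and 2 give
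$$\frac{dU}{dX}=-(h_0+h_1)-h_1\frac{ds}{dX}.$$

(a) Here $ds/dX=-2s/X$. Comparing (3.3) with (3.5) at orders $z^{-1}$ and $z^{-2}$ gives
$$h_0+h_1=\tfrac14X^2-a_1,\qquad \alpha^2-sh_1=\tfrac12Xa_1-a_2+\tfrac1{16}.$$
On substitution $a_1$ cancels, and (3.6) follows.

(b) Here $ds/dX=-s/(z_*+s)$. Thus $dU/dX=-z_*\big(\frac{h_0}{z_*}+\frac{h_1}{z_*+s}\big)$, which is (3.7) by (3.3). ∎

## 4 Nonlinear steepest descent analysis

Whenever $s>0$ in Sections 4.1–4.4, we assume $\omega\ne0$.

### 4.1 Parametrices and the final transformation

Define
$$d(z)=\begin{cases}(\sqrt z+\sqrt{|s|})^{2\alpha},&s\le0,\\ (\sqrt z+i\sqrt s)^{\alpha-\beta}(\sqrt z-i\sqrt s)^{\alpha+\beta},&s>0,\end{cases}\qquad N=N_0d^{-\sigma_3}.$$
On the negative axis $d_+d_-=w_s$, so $Ne^{\phi\sigma_3}$ and $\Phi^{\rm op}$ have the same jump there. The function $\ell=\ln\big((z+s)^\alpha/d\big)$ vanishes at infinity and satisfies
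$$\ell'(z)=\frac{\alpha\sqrt{|s|}}{\sqrt z\,(z+s)}\quad(s\le0),\qquad \ell'(z)=\frac{-i\beta\sqrt s}{\sqrt z\,(z+s)}\quad(s>0).\tag{4.1}$$
By (1.4), we may normalize $\Phi$ so that $\Phi^{\rm op}e^{-\phi\sigma_3}N^{-1}\to I$ at infinity.

Suppose $s\ne0$. Then $w(z+s)$ continues analytically to $|z|\le|s|/2$. Put $\hat d=d/\sqrt{w(z+s)}$, with $\hat d(0)=1$. Its logarithm is a fixed odd analytic function of $\sqrt{z/|s|}$. By (1.4), the function $E=N_0\hat d^{-\sigma_3}N_0^{-1}$ is analytic in this disc, and $|s|^{\sigma_3/4}E|s|^{-\sigma_3/4}$ is bounded there.

Let $\mathcal Y$ have weight $\mathbf 1_{x<0}$, and write $\mathcal Y^{\rm op}=N_0Te^{\phi\sigma_3}$. Then
$$P=E\,\mathcal Y\,w(z+s)^{-\sigma_3/2}\tag{4.2}$$
has weight $w_s$ in the disc, and
$$P^{\rm op}e^{-\phi\sigma_3}N^{-1}=N_0\,\hat d^{-\sigma_3}T\hat d^{\sigma_3}N_0^{-1}.\tag{4.3}$$

In each case below we choose one or two discs, and in each disc a function $P$ with weight $w_s$. We then set
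$$R=\Phi P^{-1}\ \text{ in the discs},\qquad R=\Phi^{\rm op}e^{-\phi\sigma_3}N^{-1}\ \text{ outside them}.$$
The function $R$ tends to $I$ at infinity. On the circles, oriented clockwise, its jump is $J=P^{\rm op}e^{-\phi\sigma_3}N^{-1}$. Its only other jump is on the lens boundaries outside the discs, where
$$J=N_0\begin{pmatrix}1&0\\ d^2e^{-2\phi}/w_s&1\end{pmatrix}N_0^{-1}.\tag{4.4}$$
On all the lens boundaries used below, $d^2/w_s$ is uniformly bounded outside the discs.

For a scale $\rho>0$, write $\tilde R(\xi)=\rho^{\sigma_3/4}R(\rho\xi)\rho^{-\sigma_3/4}$, and define $\tilde J$ likewise. The rescaled contour will always be one of finitely many fixed contours, and $\tilde J$ will be analytic near each arc. Suppose that $|\tilde J-I|\le\varepsilon e^{-\sqrt{|\xi|}}$ there, with $\varepsilon$ small. The small norm theory [DKMVZ, Section 7] then gives $\tilde R$ by a Neumann series, and
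$$\tilde R-I=O\Big(\frac\varepsilon{1+|\xi|}\Big),\qquad \tilde R'=O\Big(\frac\varepsilon{(1+|\xi|)^2}\Big).\tag{4.5}$$
The first bound holds up to the contour. The second holds at distance at least $c(1+|\xi|)$ from it, for any fixed $c>0$.

### 4.2 Analysis when $X^2s$ is bounded above

Put $\zeta=X^2z$, $\eta=X^2s$ and $\lambda=X^{-3}$. The function $\Phi(\zeta/X^2)X^{-2\alpha\sigma_3}$ has weight $w_\eta$ and phase $\zeta^{1/2}-\frac23\lambda\zeta^{3/2}$. We apply Section 4.1 to this function, with a single disc $|\zeta|<r$ and scale $r$. On the rays $\arg\zeta=\pm2\pi/3$, the real part of the phase is at least $\frac12|\zeta|^{1/2}$ for all $\lambda\ge0$.

The problem is also solvable for $\lambda=0$. Indeed, the determinants (3.1) do not vanish, so Lemma 1 provides the solution
$$\mathcal M(\zeta)=(Y\mathcal J_{2\alpha})(\zeta+\eta).$$

*Case I: $|\eta|\le\eta_0$, where $\eta_0$ is arbitrary but fixed.* Take $P=\mathcal M$. By continuity and compactness, $\Delta_{\mathcal J_{2\alpha}}(\eta)$ stays away from zero. Hence (3.2) gives $Y=I+O(1/\zeta)$ uniformly in $\eta$. By (A.1), on $|\zeta|=r$,
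$$J=N_0\big(I+O(r^{-1/2})\big)e^{\frac23\lambda\zeta^{3/2}\sigma_3}N_0^{-1},\tag{4.6}$$
where the $O$-term does not depend on $\lambda$.

*Case II: $\eta\le-2r$.* Take $P$ as in (4.2) with $\mathcal Y=\mathcal J_0$. By (4.3) and (A.1), formula (4.6) holds again, uniformly in $\eta$.

In each case we first fix $r$ large and then restrict to $0\le\lambda\le\lambda_0$ with $\lambda_0$ small. The problem for $R$ then has small norm. We treat Case II first, and afterwards choose $\eta_0$ so large that the two cases overlap.

Neither $P$ nor $N$ depends on $\lambda$. By (4.4) and (4.6), every $\lambda$-derivative of $J$ is $O(e^{-c\sqrt{|\zeta|}})$, uniformly in $\eta$. The coefficients of the expansion $R\sim I+\sum_jR_j\zeta^{-j}$ are
$$R_j=-\frac1{2\pi i}\int R_-(J-I)\zeta^{j-1}d\zeta .$$
Differentiating the Neumann series shows that they are smooth in $\lambda\in[0,\lambda_0]$, and that each derivative is bounded uniformly in $\eta$.

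**Proposition 4.** *(a) For $s\le0$, $X$ large and $y=X^2|s|$,*
$$a_2=2\alpha|s|^{3/2}+X^{-3}m(y,X^{-3}).$$
*The function $m(y,\lambda)$ and each of its $\lambda$-derivatives are bounded on $[0,\infty)\times[0,\lambda_0]$. Moreover, $2\alpha y^{3/2}+m(y,0)$ is the coefficient $a_2$ of $\mathcal M$.*

*(b) If $t\to-\infty$ and $t^2s\to\eta\in\mathbb R$, then $\Delta_{Z_{\alpha,0}}(s)\to\Delta_{\mathcal J_{2\alpha}}(\eta)$.*

*(c) Let $\mathcal H$ denote $\Phi$ for $\alpha=s=0$. For large $X$ and large $X^2|z|$,*
$$\mathcal H^{\rm op}=N_0Te^{\phi\sigma_3},\qquad T=I+O(X^{-1}|z|^{-1/2}).$$

*Proof.* (a) In the variable $\zeta$ we have $\hat\Phi=RN_0e^{\ell\sigma_3}$. Hence
$$\operatorname{tr}(\hat\Phi^{-1}\hat\Phi'\sigma_3)=2\ell'+\operatorname{tr}\big(R^{-1}R'N_0\sigma_3N_0^{-1}\big).$$
By (4.1), the coefficient of $\zeta^{-5/2}$ is $2\alpha y^{3/2}$ plus a fixed polynomial in the entries of $R_1$ and $R_2$. We call this polynomial $m$. Returning to the variable $z$ multiplies the coefficient by $X^{-3}$.

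(b) Apply Case I with $s=0$, so that $\Phi=Z_{\alpha,0}$ and $X=|t|$. In the disc, the rescaled function equals $R\mathcal J_{2\alpha}$. There $R$ is continuous in $\lambda$, and it is constant in $\zeta$ when $\lambda=0$. Since $r$ may be taken arbitrarily large, the rescaled kernel tends to $\mathcal K_{\mathcal J_{2\alpha}}$ locally uniformly. Hadamard's inequality then gives convergence of the series defining $\Delta$.

(c) In Case I we have $T=N_0^{-1}RN_0=I+O(\zeta^{-1/2})$ outside the disc, by (4.5). ∎

### 4.3 Analysis when $X^2s$ is large

*Case III: $X^2s\ge\eta_0$.* Put $\vartheta=\sqrt s\,(X+\frac23s)$, and use the scale $\rho=s$. The lens about $(-s,0)$ is the rhombus with vertices $0$, $-s$ and $se^{\pm2\pi i/3}$. The lens about $(-\infty,-s)$ is bounded by the rays $-s+e^{\pm2\pi i/3}\mathbb R_+$.

The discs are $|z+s|<s/8$ and $|z|<\delta s$. We choose $\delta\in\{\frac18,\frac1{64}\}$ so that $z_*\notin[\delta s/2,2\delta s]$. On the lens boundaries outside the discs, $2\pi/3\le|\arg z|\le\pi-c$ for some $c>0$. Hence $\operatorname{Re}\phi\ge c'(X|z|^{1/2}+|z|^{3/2})$ there.

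In the disc about $0$ we use (4.2) with $\mathcal Y=\mathcal H$. By (4.3) and Proposition 4(c), $\tilde J=I+O(X^{-1}s^{-1/2})$ on its boundary.

In the disc about $-s$ we use the confluent hypergeometric model $\mathcal C$, as was done for fixed $s$ in [XD, Appendix A]. Put
$$f(z)=\vartheta-X(-z)^{1/2}-\tfrac23(-z)^{3/2},\qquad g(z)=e^{-\pi i\beta/2}\Big(\frac{z+s}{f(z)}\Big)^{\alpha}.$$
In the disc, $|\arg f'|\le\frac12\arcsin\frac18$ and $|f'|\asymp\vartheta/s$. So $f$ is conformal, $f(-s)=0$, and $|f|\asymp\vartheta$ on the boundary. Also $\phi=\pm i(\vartheta-f)$ for $\pm\operatorname{Im}z>0$.

With $\Pi$ as in (A.2), define
$$P=E_1\,\mathcal C(f)\,g^{-\sigma_3},\qquad E_1=Ne^{\pm i\vartheta\sigma_3}g^{\sigma_3}\Pi(f)^{-1}.$$
The function $E_1$ has no jump and is bounded near $-s$, so it is analytic. Thus $P$ has weight $w_s$.

On the boundary, (A.2) gives $J=E_1(I+O(1/\vartheta))E_1^{-1}$. There $|d|\asymp s^\alpha$ and $|g|\asymp(s/\vartheta)^\alpha$, so $N_0^{-1}E_1=O(\vartheta^\mu)$. Hence, for $\eta_0$ large, (4.5) holds with
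$$\varepsilon=O\big(X^{-1}s^{-1/2}+\vartheta^{-1+2\mu}\big).\tag{4.7}$$

### 4.4 The value of $Q$ at the saddle point

**Proposition 5.** *As $X\to+\infty$, uniformly for $s>0$,*
$$z_*^2Q(z_*)=\frac1{16}-\frac{\beta^2sz_*}{(z_*+s)^2}+O(\mathcal E).$$

*Proof.* Cases I and III cover all $s>0$. In terms of the variable $z$, Case I has scale $\rho=rX^{-2}\geq s$ and $\varepsilon=O(1)$.

Suppose first that $z_*$ lies outside the discs. Near $z_*$ we then have $\tilde\Phi=RN_0e^{(\ell+\phi)\sigma_3}$. Since $\phi'(z_*)=0$, the matrix $z_*A(z_*)$ is conjugate to
$$-\tfrac14\sigma_3+z_*\ell'(z_*)\sigma_2+B,\qquad B=z_*\cdot z_*^{\sigma_3/4}(R^{-1}R')(z_*)\,z_*^{-\sigma_3/4}.\tag{4.8}$$

The point $z_*$ can lie in the disc about $0$ only when $s>X$. In that case, by (4.3), the factor $\hat d^{-\sigma_3}T\hat d^{\sigma_3}$ is inserted after $N_0$. By Proposition 4(c) and Cauchy's estimate on $|z-z_*|\le z_*/2$, this adds $O(X^{-3/2})$ to (4.8).

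By (4.1), the first two terms of (4.8) produce the stated main term. It remains to bound the effect of $B$.

Let $s\le X$. Then (4.5) gives
$$B_{11},B_{22}=O(\varepsilon\rho/X),\qquad B_{12}=O\big(\varepsilon(\rho/X)^{1/2}\big),\qquad B_{21}=O\big(\varepsilon(\rho/X)^{3/2}\big).$$
Also $z_*\ell'(z_*)=O((\rho/X)^{1/2})$. So $B$ changes the trace of the square of (4.8) by $O(\varepsilon\rho/X)$. In Case I this is $O(X^{-3})$. In Case III we have $y=\vartheta^2\asymp X^2s\le X^3$, and (4.7) gives $O(X^{-3}y^{1/2+\mu})$. Both bounds are $O(\mathcal E)$.

Let $s>X$. Then $z_*\ell'(z_*)=O(1)$, while (4.5) and (4.7) give
$$B=O\big(\varepsilon(X/s)^{1/2}\big)=O(X^{-3/2+3\mu}).$$
This is $O(\mathcal E)$, because now $y>X^3$. ∎

## 5 Proofs of the main results

### 5.1 The Airy limit: proof of Theorem 3

The RH analysis needed here is that of [IKO2, WXZ]. We go through it in order to extract a bound on the kernel.

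The function $Z(z-t)$ has weight $w(x-t)$ on the whole line and phase $\phi=-\frac23z^{3/2}$. We apply Section 4.1 to it, with $s$ replaced by $-t$, with $X=0$, and with scale $|t|$.

- In $|z|<|t|/8$ we use (4.2) with the Airy model $\mathcal Y=\mathcal A$.
- If $t<0$, the lenses and the parametrix at $z=t$ are those of Section 4.3.
- If $t>0$, we use the standard lens, and in $|z-t|<t/8$ we take
$$P=N\begin{pmatrix}1&\frac1{2\pi i}\int_{t/2}^{2t}\frac{w(x-t)e^{2\phi(x)}}{x-z}\,dx\\0&1\end{pmatrix}e^{\phi\sigma_3}.$$

Now $R$ has an additional jump $N\left(\begin{smallmatrix}1&w(z-t)e^{2\phi}\\0&1\end{smallmatrix}\right)N^{-1}$ on the positive axis outside the discs, and this jump is exponentially close to $I$. On the central circle $\tilde J-I=O(|t|^{-3/2})$. On the other circle $\tilde J-I$ is exponentially small if $t>0$, and is $O(|t|^{-3/2+3\mu})$ if $t<0$. So (4.5) applies, and $\tilde R$ is bounded.

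Let $p$ be the first column of $Z$, in the normalization of Section 4.1, and let $p_{\mathcal A}$ be that of $\mathcal A$. In the central disc,
$$\sqrt{w(z-t)}\,p(z-t)=S(z)p_{\mathcal A}(z),\qquad S=RE,$$
and $|t|^{\sigma_3/4}S|t|^{-\sigma_3/4}$ is bounded. By Cauchy's estimate, for $x,x'\in[-M,|t|/10]$,
$$S(x')^{-1}S(x)=I+O(|x-x'||t|^{-1/2}).$$
Since $\det S=1$, for such $x,x'$ we obtain
$$\big|K^{P34}(x-t,x'-t;t)-K^{\rm Ai}(x,x')\big|\le C|t|^{-1/2}\gamma(x)\gamma(x'),\tag{5.1}$$
where $\gamma(x)=e^{-x}\big(1+|x-t|^\alpha\mathbf 1_{|x-t|<1}\big)$.

Near the rest of the positive axis, $p(z-t)$ is the first column of $RNe^{\phi\sigma_3}$. Combining the two representations gives
$$|p(z-t)|\le|t|^Ce^{-c|z|^{3/2}}$$
within distance $2$ of $[-M,\infty)$. Now suppose $\max(x,x')\ge|t|/10$. This bound, with Cauchy's estimate when $|x-x'|<1$, shows that both kernels in (5.1) are $O(e^{-|t|}\gamma(x)\gamma(x'))$. Thus (5.1) holds for all $x,x'\ge-M$.

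Finally, $\gamma$ is bounded in $L^2(-M,\infty)$ uniformly in $t$, and $|K^{\rm Ai}(x,x')|\le C\gamma(x)\gamma(x')$. Hadamard's inequality, applied to the two Fredholm series, gives the theorem. ∎

### 5.2 Proof of Theorem 1

*Integration along the curves.* Fix $y\ge0$. On the curve $X^2|s|=y$, $s\le0$, put
$$\Xi=U+\tfrac1{12}X^3-(2\alpha^2-\tfrac18)\ln X+\tfrac43\alpha|s|^{3/2}.$$
On this curve $|s|^{3/2}=y^{3/2}X^{-3}$. By (3.6) and Proposition 4(a), $d\Xi/dX=2X^{-4}m(y,X^{-3})$. Therefore $\Xi$ has a limit $\Xi_\infty(y)$ as $X\to\infty$, and
$$\Xi=\Xi_\infty(y)-\frac23\int_0^{X^{-3}}m(y,\lambda)\,d\lambda .\tag{5.2}$$
Put $\kappa=\Xi_\infty(0)$. For $y=0$, (5.2) says that
$$\ln\tau_{\alpha,0}(t)=-\tfrac1{12}|t|^3+(2\alpha^2-\tfrac18)\ln|t|+\kappa+o(1),\qquad t\to-\infty.$$

Now let $X\to\infty$ and $X^2s\to\eta\in\mathbb R$. Then $|t|^3=X^3+3\eta+o(1)$. By (3.4) and Proposition 4(b),
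$$e^{U+X^3/12}X^{\frac18-2\alpha^2}\longrightarrow e^{\kappa-\eta/4}\Delta_{\mathcal J_{2\alpha}}(\eta).\tag{5.3}$$
Taking $\eta=-y$ gives $\Xi_\infty(y)=\kappa+\frac y4+\ln D^J_{2\alpha}(y)$. Taylor's formula in (5.2) now proves (2.2), up to the value of $\kappa$, with the bounded coefficients
$$f_k(y)=-\frac2{3\,k!}\,\partial_\lambda^{k-1}m(y,0).$$

*The constant.* Fix a large $X$ and let $s\to-\infty$, so that $t=|s|-X\to+\infty$. By (2.1),
$$\ln\tau(t)=-\tfrac43\alpha|s|^{3/2}+2\alpha X|s|^{1/2}-\alpha^2\ln|s|+o(1).$$
Insert this and (1.2) into (5.2), and use Theorem 3. We obtain
$$\ln F_{\rm TW}(-X)=-\tfrac1{12}X^3-\tfrac18\ln X+\kappa-\ln C_\alpha+O(X^{-3}).$$
Comparison with (1.1) gives $e^\kappa=2^{1/24}e^{\zeta'(-1)}C_\alpha$, as required.

*The coefficient $f_1$.* Consider $\mathcal M$ with $\eta=-y<0$. Its phase is $\zeta^{1/2}$. In the rest of this proof, $Q$, $h_j$, $a_j$ and $\Phi_1$ refer to $\mathcal M$. By Liouville's theorem and the computation in Proposition 2,
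$$Q=\frac{h_0}\zeta+\frac{h_1}{\zeta-y}+\frac{\alpha^2}{(\zeta-y)^2},\qquad h_0=-\frac d{dy}\ln D^J_{2\alpha}(y).$$
Comparing with (3.5) at orders $\zeta^{-1}$, $\zeta^{-2}$ and $\zeta^{-3}$ gives, in turn,
$$h_0+h_1=\tfrac14,\qquad a_1=\sigma(y),\qquad a_2=y\big(\sigma+2\alpha^2+\tfrac18\big)-(\Phi_1)_{11}.$$

To find $(\Phi_1)_{11}$, keep the weight fixed and replace the phase by $\theta\zeta^{1/2}$, normalizing so that $C=I$. By scaling, $a_1=\sigma(\theta^2y)/\theta$. The function $\partial_\theta\mathcal M\,\mathcal M^{-1}$ is entire, so the $\zeta^{-1}$ term of its $(1,2)$ entry vanishes. This gives
$$2(\Phi_1)_{11}=a_1^2+\partial_\theta a_1 .$$
At $\theta=1$ the right side equals $\sigma^2-\sigma+2y\sigma'$. Since $f_1=-\frac23(a_2-2\alpha y^{3/2})$, formula (2.3) follows.

For $y=0$ the same computation applies with $Q=\frac1{4\zeta}+\frac{\alpha^2}{\zeta^2}$, and $y\sigma'$ is read as $0$. ∎

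### 5.3 Proof of Theorem 2

Along the curve $s(X+\frac23s)^2=y$, identity (3.7) and Proposition 5 give
$$\frac{dU}{dX}=-\frac{X^2}4-\frac1{8X}+\frac{\alpha^2z_*+\beta^2s}{(z_*+s)^2}+O\Big(\frac{\mathcal E}X\Big).$$
Along the same curve,
$$\frac d{dX}\ln(X+2s)=\frac{z_*-s}{2(z_*+s)^2},\qquad \frac d{dX}\ln\big(X+\tfrac23s\big)=\frac1{2(z_*+s)} .$$
Hence the function
$$U-\ln\mathcal F(X)-(\alpha^2-\beta^2)\ln(X+2s)-(\alpha^2+\beta^2)\ln\big(X+\tfrac23s\big)$$
has derivative $O(\mathcal E/X)$, uniformly in $y$.

As $X\to\infty$ on the curve, $X^2s\to y$. By (5.3), the exponential of this function tends to $C_\alpha e^{-y/4}D^I_{2\alpha,\omega}(y)$.

For fixed $y$ and $X'\ge X$ we have $\mathcal E(X')\le(X'/X)^{-3/2+3\mu}\mathcal E(X)$. Since $\mu<\frac12$, it follows that $\int_X^\infty\mathcal E(X')\,dX'/X'=O(\mathcal E(X))$. This proves (2.4). ∎

### 5.4 Proofs of Corollaries 1 and 2

Corollary 1(i) follows by inserting (1.2) into (2.2) with $n=1$.

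For part (ii) we use [DXZ, Theorem 1.3] for $\omega>0$. It states in particular that
$$\ln\tau(t)-\frac{2\ln\omega}{3\pi}|t|^{3/2}-\frac{\alpha^2-3\beta^2}2\ln|t|$$
has a finite limit as $t\to-\infty$. We have $|t|>X$ and $X+\frac23s=\sqrt{y/s}$. So (2.4) takes the form
$$\ln D=\ln\mathcal F(X)+\Lambda+j(y)+o(1),\qquad X\to\infty,$$
uniformly for $s>0$, where $j$ depends on $y$ alone.

Fix $X$ and let $s\to+\infty$. Then $\Lambda\to0$, and $D\to F_{\rm TW}(-X)$ by Theorem 3. By (1.1), $\limsup_{y\to\infty}|j(y)|$ is therefore bounded by a quantity that tends to $0$ as $X\to\infty$. Hence $j(y)\to0$, which proves (ii).

Formula (2.5) is (2.2) with $\omega=0$ and $s=0$, where $D=1$. To obtain the second formula of Corollary 2, substitute (2.5) into (2.2) and use $X=|t|+|s|$, which gives
$$\tfrac1{12}(|t|^3-X^3)+\tfrac14X^2|s|=\tfrac14|t|s^2+\tfrac16|s|^3 .$$
∎

### 5.5 Proof of Theorem 4

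Apply Theorem 1 to the two factors in (1.5). For both, $X=2^{-1/3}(2s^2+t)$ and $y=L^2$. The parameters $\alpha_\pm=\frac\alpha2\pm\frac14$ satisfy
$$\alpha_++\alpha_-=\alpha,\qquad \sum_\pm\big(2\alpha_\pm^2-\tfrac18\big)=\alpha^2 .$$
Moreover,
$$-\tfrac16X^3+\tfrac12L^2=\tfrac43s^6+s^4t-\tfrac1{12}t^3 .$$
This gives (2.6), with $\mathcal T_\alpha$ replaced by
$$\tilde{\mathcal T}(t)=\text{const}\cdot e^{t^3/12}\prod_\pm\tau_{\alpha_\pm,0}(-2^{-1/3}t).$$

By [XD, Section 6.2],
$$u_{\alpha_+,0}(x)+u_{\alpha_-,0}(x)=2^{2/3}q_\alpha(-2^{1/3}x)^2-x .$$
Hence $(\ln\tilde{\mathcal T})''=-q_\alpha^2$. Taking $s=0$, where the determinant equals $1$, shows that $\tilde{\mathcal T}(t)\sim t^{\alpha^2}$ as $t\to+\infty$. Thus $\tilde{\mathcal T}=\mathcal T_\alpha$.

The second assertion follows from (1.5) and Theorem 3. ∎

## Appendix. Model Riemann–Hilbert problems

We restate three standard models in the language of Section 1.1.

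**Airy model** [DKMVZ]. There is a function $\mathcal A$ with weight $1$ and first column $\sqrt{2\pi}\,(\operatorname{Ai},-i\operatorname{Ai}')^T$ such that
$$\mathcal A^{\rm op}=N_0\big(I+O(z^{-3/2})\big)e^{-\frac23z^{3/2}\sigma_3},\qquad z\to\infty .$$
Its kernel is $\mathcal K_{\mathcal A}=K^{\rm Ai}$.

**Bessel model** [KMVV]. For $\nu>-1$, the function
$$\mathcal J_\nu(z)=\pi^{\sigma_3/2}\begin{pmatrix}I_\nu(\sqrt z)&\frac i\pi K_\nu(\sqrt z)\\ \pi i\sqrt z\,I_\nu'(\sqrt z)&-\sqrt z\,K_\nu'(\sqrt z)\end{pmatrix}z^{-\nu\sigma_3/2}$$
has weight $|x|^\nu\mathbf 1_{x<0}$ and phase $\sqrt z$. It satisfies
$$\mathcal J_\nu^{\rm op}=N_0\big(I+O(z^{-1/2})\big)z^{-\nu\sigma_3/2}e^{\sqrt z\sigma_3},\qquad z\to\infty.\tag{A.1}$$
By Lommel's integral, $|xx'|^{\nu/2}\mathcal K_{\mathcal J_\nu}(x,x')$ equals $K^J_\nu(|x|,|x'|)$ for $x,x'<0$, and $K^I_\nu(x,x')$ for $x,x'>0$. This gives (3.1).

**Confluent hypergeometric model** [IK], [DIK2, Section 4]. For $\alpha>-\frac12$ and $|\operatorname{Re}\beta|<\frac12$, there is a function $\mathcal C$ with weight $|x|^{2\alpha}e^{-\pi i\beta\operatorname{sgn}x}$. When lenses are opened about both half-axes, it satisfies
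$$\mathcal C^{\rm op}(z)=\big(I+O(1/z)\big)\Pi(z)e^{\mp iz\sigma_3},\qquad z\to\infty,\quad\pm\operatorname{Im}z>0,\tag{A.2}$$
where
$$\Pi(z)=\begin{cases}(-iz)^{-(\alpha+\beta)\sigma_3},&\operatorname{Im}z>0,\\[2pt] \left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)(iz)^{-(\alpha-\beta)\sigma_3},&\operatorname{Im}z<0.\end{cases}$$
The estimate is uniform for lens boundaries lying in fixed closed subsectors of the four open quadrants.
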